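\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The discrete Riesz inequality]{The discrete Riesz inequality on lattice graphs: kernels, cases of equality and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
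We determine all kernels for which the discrete Schwarz rearrangement of Hajaiej, Han and Hua satisfies the generalized Riesz inequality on $\Z^d$. For the strictly decreasing ones we find all cases of equality, with no symmetry or injectivity assumption on the functions. We then prove stability estimates in dimension $d\ge2$. For sets, the modulus of stability is optimal up to constants for every size and every value of the asymmetry. The quadratic estimate known in $\R^d$ fails on the lattice, where the optimal exponent is $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riesz inequality states that an interaction energy with a radially decreasing kernel does not decrease under Schwarz rearrangement. In $\R^d$ its finer aspects are well understood. Lieb \cite{Lieb} showed that, for strictly decreasing kernels, equality forces both functions to be symmetric about a common center. Through the work of Burchard and Chambers \cite{BC}, Christ \cite{Christ}, Fusco and Pratelli \cite{FP}, Frank and Lieb \cite{FL}, and Yan and Yao \cite{YY}, we also know that the deficit controls the square of the asymmetry.

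The discrete theory starts on $\Z$ with Hardy, Littlewood and P\'olya \cite{HLP}, and was continued by Pruss \cite{Pruss} and Hajaiej \cite{Haj}. On $\Z^2$, rearranging along a fixed enumeration of the vertices gives the P\'olya-Szeg\H{o} inequality in $l^2$ only with a constant larger than one \cite{HHH,GS}. Building on \cite{SR}, Hajaiej, Han and Hua \cite{HHH} instead defined a rearrangement $u\mapsto u^*$ on $\Z^d$ by iterating one-dimensional rearrangements in the directions
\[
\vec E=\Big\{e_i,\ \frac{e_i+e_j}2,\ \frac{e_i-e_j}2:\ i<j\Big\}.
\]
It applies to \emph{admissible} functions, that is, nonnegative functions vanishing at infinity. Write $\R_+=[0,\infty)$ and
\[
I_{G,K}(u,v)=\sum_{x,y\in\Z^d}G(u(x),v(y))K(x-y).
\]
Here $G:\R_+^2\to\R_+$ satisfies $G(0,0)=0$ and is \emph{supermodular}: $G(s',t')+G(s,t)\ge G(s',t)+G(s,t')$ for $s<s'$ and $t<t'$. It is \emph{strictly supermodular} if this inequality is always strict. The main theorem of \cite{HHH} is the inequality
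\begin{equation}\label{riesz}
I_{G,K}(u,v)\le I_{G,K}(u^*,v^*)
\end{equation}
for kernels $K(z)=h(\|z\|_1)$ with $h\ge0$ nonincreasing. The equality case is settled there when $u=u^*$ and the values of $u$ are pairwise distinct.

This leaves out the Euclidean Riesz kernels, the lattice Green function and the kernel of the fractional Laplacian. It also gives no information on equality in \eqref{riesz} for sets, or on stability. The closest quantitative results known to us are the fluctuation estimates \cite{CKLM,CKM} for the discrete Faber-Krahn and isocapacitary problems, which concern other functionals.

We begin with the kernels. A \emph{line} is a set $\Z^d\cap(x+\R e)$ with $x\in\Z^d$ and $e\in\vec E$, and $|\cdot|$ is the Euclidean norm. We call $K$ \emph{decreasing along lines} if $K(z)\ge K(z')$ whenever $z,z'$ lie on a line and $|z|\le|z'|$. It is \emph{strictly} so if, in addition, $K(z)>K(z')$ whenever $z,z'$ lie on a line and $|z|<|z'|$. Any nonincreasing function of an $l^p$ norm is decreasing along lines.

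\begin{theorem}[The optimal class of kernels]\label{thm:kernel}
Let $K:\Z^d\to\R_+$. If $K$ is decreasing along lines, then \eqref{riesz} holds for all $G$ as above and all admissible $u,v$. Conversely, if \eqref{riesz} holds for $G(s,t)=st$ and all indicator functions of finite sets, then $K$ is decreasing along lines.
\end{theorem}

Let $W$ be the group of signed permutations of the coordinates, and let $\Gamma=\{x\mapsto wx+z:w\in W,\ z\in\Z^d\}$ be the automorphism group of the lattice graph.

\begin{theorem}[Cases of equality]\label{thm:equal}
Let $u,v\not\equiv0$ be admissible, $G$ be strictly supermodular, $K\ge0$ be decreasing along lines, and $I_{G,K}(u^*,v^*)<\infty$.
\begin{enumerate}[(i)]
\item Suppose that $K$ is strictly decreasing along lines. Equality holds in \eqref{riesz} if and only if there are $g\in\Gamma$ and two finite subgroups $\Lambda_1,\Lambda_2\subset\Gamma$, generated by reflections and commuting elementwise, such that $u^*$ is $\Lambda_1$-invariant, $v^*$ is $\Lambda_2$-invariant, and:
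\begin{enumerate}[(a)]
\item on every orbit of $\Lambda=\Lambda_1\Lambda_2$, the function $u\circ g$ is equimeasurable with $u^*$, and $v\circ g$ with $v^*$;
\item for all $x,y\in\Z^d$, the random variables $u(g\lambda x)$ and $v(g\lambda y)$ are independent when $\lambda$ is uniformly distributed on $\Lambda$.
\end{enumerate}
In particular, if $u=v$, or if neither $u^*$ nor $v^*$ is invariant under a reflection in $\Gamma$, equality holds if and only if $(u\circ g,v\circ g)=(u^*,v^*)$ for some $g\in\Gamma$.
\item Suppose that $K$ is not constant and that $u=u^*$ is injective. Then equality holds if and only if $v=v^*$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:kernel} and \ref{thm:equal}(ii) contain the main theorem of \cite{HHH}. The groups in (i) cannot be dispensed with, so the literal analog of Lieb's theorem is false; see Remark \ref{rem:examples}.

For stability, let $d\ge2$. We write $\lesssim$ and $\asymp$ for inequalities with constants depending only on $d$. Let $I_K$ denote $I_{G,K}$ with $G(s,t)=st$, and put
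\[
\D_K(u,v)=I_K(u^*,v^*)-I_K(u,v).
\]
Sets are identified with their indicator functions. We fix a large constant $C_0=C_0(d)$, and say that $K$ is a \emph{$(\kappa,N)$-kernel}, where $\kappa>0$, if it is decreasing along lines and
\[
K(z)-K(z')\ge\kappa(|z'|^2-|z|^2)\quad\text{for $z,z'$ on a line with }|z|\le|z'|\le C_0N^{1/d}.
\]
The Riesz kernel $|z|^{-\gamma}$, with $\gamma>0$ and $K(0)=2$, is an example with $\kappa=c(d,\gamma)N^{-(\gamma+2)/d}$. Set $\psi(D)=\sqrt{D\log(2+1/D)}$ and $\psi(0)=0$. This function is increasing.

\begin{theorem}[Stability for two functions]\label{thm:two}
Let $K$ be a $(\kappa,N)$-kernel, and let $u,v:\Z^d\to[0,1]$ be nonzero functions, each supported on at most $N$ points. There is $z\in\Z^d$ such that, for both $f=u$ and $f=v$,
\[
\frac{\|f-f^*(\cdot-z)\|_1}{\|f\|_1}\lesssim\psi\Big(\frac{\D_K(u,v)}{\kappa\|u\|_1\|v\|_1r_f^2}\Big)+\frac1{r_f},\qquad r_f=\|f\|_1^{1/d}.
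\]
\end{theorem}

Neither term on the right can be improved. For a single set, the additive term can be removed. For a finite set $A\ne\varnothing$ define
\[
\alpha(A)=\min_{g\in\Gamma}\frac{|A\sd gA^*|}{|A|},\qquad
\omega_r(\alpha)=\alpha^2\min\Big\{\frac1{\log(4/\alpha)},\ \alpha^2r^2+\frac1{r^2}\Big\}.
\]

\begin{theorem}[Sharp stability for sets]\label{thm:sets}
Let $|A|=n=r^d$ and let $K$ be a $(\kappa,n)$-kernel. Then
\[
\D_K(A,A)\gtrsim\kappa\,n^2r^2\,\omega_r(\alpha(A))\gtrsim\kappa\,n^2r^2\,\alpha(A)^3 .
\]
In particular, $\D_K(A,A)\ge c(d,\gamma)\,n^{2-\gamma/d}\alpha(A)^3$ for the Riesz kernel $|z|^{-\gamma}$.
\end{theorem}

Thus there are three regimes. The modulus is of order $\alpha^2/r^2$ for $\alpha\le r^{-2}$, of order $\alpha^4r^2$ up to $\alpha=1/(r\sqrt{\log r})$, and of order $\alpha^2/\log(4/\alpha)$ beyond. All three occur.

\begin{theorem}[Optimality]\label{thm:opt}
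For every large $s\in\N$ and every $a\in[s^{-d},1]$ there is a set $A$ with $|A|=n=r^d$, $r\asymp s$ and $\alpha(A)\asymp a$ such that
\[
\D_K(A,A)\lesssim n^2\omega_r(a)\quad\text{for }K(z)=e^{-|z|^2/r^2},
\]
which is a $(\kappa,n)$-kernel with $\kappa\asymp r^{-2}$. If $a\le1/(s\sqrt{\log s})$, the same set satisfies $\D_K(A,A)\le C(d,\gamma)n^{2-\gamma/d}\omega_r(a)$ for the Riesz kernel. The choice $a=s^{-2}$ shows that the exponent $3$ cannot be lowered for either kernel.
\end{theorem}

The strictness assumptions matter: for $d\ge2$, the conclusions of Theorems \ref{thm:equal}(i) and \ref{thm:sets} fail for the kernels $h(\|z\|_1)$; see Remark \ref{rem:examples}. For kernels that are not strictly decreasing along lines, we do not describe equality beyond Theorem \ref{thm:equal}(ii).

Our basic tool is polarization \cite{BT}, used on graphs in \cite{Pruss,Haj}. The direct half of Theorem \ref{thm:kernel} is a small extension of the argument in \cite{HHH}. Reducing stability to the kernel $-|z|^2$, and passing from sets to functions through level sets, are ideas of Yan and Yao \cite{YY}. In $\R^d$ one then compares with a ball. Here $A^*$ is not determined by $|A|$, and its shape ranges from a cube to an $l^1$ ball, so we follow the holes of $A$ through the polarizations instead.

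Section 2 fixes the setting. Theorems \ref{thm:kernel} and \ref{thm:equal} are proved in Sections 3 and 4. Section 5 studies Schwarz symmetric sets, and Section 6 contains the stability proofs. The examples are in Section 7, and an application is in Section 8.

\section{Preliminaries}

\subsection{Mirrors and polarization}
A \emph{mirror} is a hyperplane $\{x^i=k/2\}$ or $\{x^i\pm x^j=k\}$ with $k\in\Z$ and $i<j$. The reflections in mirrors are exactly the reflections in $\Gamma$, and $\Gamma$ permutes the mirrors. Two distinct lattice points lie on a line if and only if their perpendicular bisector is a mirror. A lattice point not on a given mirror is at distance at least $1/2$ from it. No mirror meets
\[
\C=\{1/2>x^1>\dots>x^d>0\}.
\]
By a \emph{half-space} we mean an open half-space $H$ bounded by a mirror. We write $\sigma$ for the reflection in $\partial H$, and $t(x)$ for the signed distance to $\partial H$, positive on $H$. We call $H$ \emph{standard} if $H\supset\C$. The closures of the standard half-spaces intersect in $\overline\C$, which contains $0$ and has diameter $\sqrt d/2$. The \emph{polarization} $u^H$ equals $\max\{u,u\circ\sigma\}$ on $H$ and $\min\{u,u\circ\sigma\}$ elsewhere.

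\subsection{The Schwarz rearrangement}
We recall the definition from \cite{HHH}. The map $x\mapsto\langle e,x\rangle$ identifies each line of direction $e\in\vec E$ with $\Z$ or $\Z+1/2$. The operator $R_e$ puts the values of $u$ on each such line, in decreasing order, at the positions $0,1,-1,2,\dots$ or $\frac12,-\frac12,\frac32,\dots$. This is the order of increasing distance to any fixed point $c_*\in\C$.

Run through $\vec E$ cyclically, starting with $e_1$, and apply the operators $R_e$ in turn. The pointwise limit is $u^*$. The order of the directions is used only in Theorem \ref{thm:opt}. We call $u$ \emph{Schwarz symmetric} if $u=u^*$.

\begin{lemma}\label{lem:seq}
Given finitely many finitely supported nonnegative functions, there is one finite sequence of standard polarizations that takes each of them to its rearrangement. An admissible $u$ is Schwarz symmetric if and only if all standard polarizations fix it. Moreover, $u^*$ is Schwarz symmetric, $\{u^*\ge a\}=\{u\ge a\}^*$ for $a>0$, and $u\le v$ implies $u^*\le v^*$.
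\end{lemma}

\begin{proof}
Polarizations and the $R_e$ commute with taking level sets and preserve inclusions, so we consider finite sets. A standard polarization that changes $A$ lowers $\sum_{x\in A}|x-c_*|^2$, and this can happen only finitely often. Apply standard polarizations with mirrors orthogonal to $e$ as long as one of the given sets changes. In the end each set meets each line of direction $e$ in the points closest to $c_*$, so we have applied $R_e$. For the same reason the iteration of the $R_e$ becomes stationary on each finite set. The limit is fixed by all $R_e$, hence by all standard polarizations.
\end{proof}

A kernel that is decreasing along lines is invariant under reflections through $0$, hence under $W$. For $x\in H$ put $u_\sigma(x)=u(x)-u(\sigma x)$, with positive and negative parts $u_\sigma^\pm$.

\begin{lemma}\label{lem:pol}
Let $K:\Z^d\to\R$ be decreasing along lines, and let $u,v\ge0$ be finitely supported. Then $I_K(u^H,v^H)-I_K(u,v)$ equals
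\begin{equation}\label{pol}
\sum_{x,y\in H}\big[K(x-y)-K(x-\sigma y)\big]\big(u_\sigma^+(x)v_\sigma^-(y)+u_\sigma^-(x)v_\sigma^+(y)\big).
\end{equation}
The bracket is nonnegative, and it is positive if $K$ is strictly decreasing along lines. In particular $\D_K(u,v)\ge0$.
\end{lemma}

\begin{proof}
Split $u$ and $v$ into even and odd parts under $\sigma$. The mixed terms of $I_K$ vanish, and the odd parts contribute $\frac12\sum_{x,y\in H}[K(x-y)-K(x-\sigma y)]u_\sigma(x)v_\sigma(y)$. Polarization keeps the even parts and replaces $u_\sigma,v_\sigma$ by their absolute values, which gives \eqref{pol}. The points $x-y$ and $x-\sigma y$ lie on a line, and $|x-\sigma y|^2-|x-y|^2=4t(x)t(y)>0$.
\end{proof}

\subsection{Moments}
Let $u,v\ge0$ be nonzero and finitely supported. Let $\beta(u)$ and $\Var u$ be the barycenter and the variance of $u/\|u\|_1$. For $p\in\R^d$ put
\begin{align*}
M_p(u)&=\frac1{\|u\|_1}\sum_xu(x)|x-p|^2=\Var u+|\beta(u)-p|^2,\\
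\Q(u,v)&=\frac{\sum_{x,y}u(x)v(y)|x-y|^2}{\|u\|_1\|v\|_1}=\Var u+\Var v+|\beta(u)-\beta(v)|^2 .
\end{align*}
Given $H$, let $\pi(u)=\|u\|_1^{-1}\sum_{x\in H}t(x)u_\sigma^+(x)$, and define $\nu(u)$ in the same way with $u_\sigma^-$. Polarization moves the barycenter orthogonally to $\partial H$, and
\begin{gather}
t(\beta(u))=\pi(u)-\nu(u),\qquad t(\beta(u^H))=\pi(u)+\nu(u),\label{bary}\\
M_p(u)-M_p(u^H)=4t(p)\nu(u),\label{mom}\\
\Q(u,v)-\Q(u^H,v^H)=4\big(\pi(u)\nu(v)+\nu(u)\pi(v)\big).\label{quad}
\end{gather}
The last identity is \eqref{pol} for $K=-|z|^2$. In particular, $\Var u=\Q(u,u)/2$ never increases under polarization. If $u=u^*$, then $\nu(u)=0$ for all standard $H$. By \eqref{bary}, $\beta(u^*)\in\overline\C$, and $u^*$ is invariant under the reflection in a mirror if and only if that mirror contains $\beta(u^*)$.

\subsection{Redirecting the polarizations}\label{ss:redirect}
Replacing $H$ by the opposite half-space only composes $u^H$ with $\sigma$. In the sequence of Lemma \ref{lem:seq} we may therefore choose, at each step, either side of the current mirror, provided that we reflect all later half-spaces when we switch sides. Each intermediate pair then changes by an element of $\Gamma$, so $\Q$ and $\Var$ are unaffected. The new sequence ends at $(u^*\circ g^{-1},v^*\circ g^{-1})$ for some $g\in\Gamma$. Both final barycenters are within $\sqrt d/2$ of $g(0)$.

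For $p\in\R^d$ fix a point $p'$ on no mirror, so close to $p$ that no mirror separates them strictly. A step is \emph{directed towards $p$} if $p'\in H$. Then $t(p)\ge0$, and $M_p$ does not increase.

\section{Proof of Theorem \ref{thm:kernel}}

\underline{Step 1}: The inequality.
Put $\widetilde G(s,t)=G(s,t)-G(s,0)-G(0,t)$. This function is supermodular, vanishes on the axes, and is therefore nonnegative and nondecreasing in each variable. The terms $G(s,0)$ and $G(0,t)$ contribute equally to the two sides of \eqref{riesz}, by equimeasurability. So we may assume $G=\widetilde G$.

Let $a_1>a_2>\cdots$ and $b_1>b_2>\cdots$ be the distinct positive values of $u$ and $v$. Put $A_i=\{u\ge a_i\}$, $B_j=\{v\ge b_j\}$, $u_m=u\one_{A_m}$ and $v_m=v\one_{B_m}$. If a list of values is finite, the corresponding index stops at its end. Let
\[
\mu^m_{ij}=G(a_i,b_j)-G(a_{i+1},b_j)-G(a_i,b_{j+1})+G(a_{i+1},b_{j+1})\ge0,
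\]
where a value beyond the $m$-th, or beyond the end of its list, is read as $0$. Then $G(u_m(x),v_m(y))=\sum_{i,j\le m}\mu^m_{ij}\one_{A_i}(x)\one_{B_j}(y)$. By Lemmas \ref{lem:seq} and \ref{lem:pol},
\begin{equation}\label{layers}
I_{G,K}(u_m^*,v_m^*)-I_{G,K}(u_m,v_m)=\sum_{i,j\le m}\mu^m_{ij}\D_K(A_i,B_j)\ge0 .
\end{equation}
At each point, $u_m,v_m,u_m^*,v_m^*$ increase and eventually equal $u,v,u^*,v^*$. Monotone convergence gives \eqref{riesz}.

\underline{Step 2}: The converse.
Write $x<y$ if $x$ is obtained from $y$ by one or more reflections, each of which moves the point into a standard half-space across its boundary. (This is the Bruhat order of the affine Weyl group.) Each point has finitely many predecessors, and the finite Schwarz symmetric sets are the finite down-sets.

Suppose that $y$ covers $x$. Then $S=\{z:z<y\}\setminus\{x\}$ is a down-set. Standard polarizations take $S\cup\{y\}$ to sets $S\cup\{y'\}$ with $y'\le y$ and $y'\notin S$. Since $S\cup\{y\}$ is not a down-set, $(S\cup\{y\})^*=S\cup\{x\}$. Testing \eqref{riesz} with this set and $\{0\}$, in both orders, gives $K(x)\ge K(y)$ and $K(-x)\ge K(-y)$. These inequalities then hold whenever $x<y$.

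Let $z\ne z'$ lie on a line. If $|z|<|z'|$, their bisector has $0$, hence $\C$, on the side of $z$. So $z<z'$ and $K(z)\ge K(z')$. If $|z|=|z'|$, the bisector contains $0$, and we may assume $z<z'$. Then also $-z'<-z$. The two inequalities give $K(z)\ge K(z')\ge K(z)$. \qed

\section{Proof of Theorem \ref{thm:equal}}

For fixed $i,j$, the coefficient $\mu^m_{ij}$ in \eqref{layers} is positive and independent of $m$ for large $m$. Letting $m\to\infty$, we see that equality in \eqref{riesz} implies
\begin{equation}\label{levelzero}
\D_K(A_i,B_j)=0\quad\text{for all }i,j .
\end{equation}

\subsection{Proof of (i)}
\underline{Step 1}: Sufficiency.
Write $\lambda=\lambda_1\lambda_2$ with $\lambda_1,\lambda_2$ independent and uniform on $\Lambda_1,\Lambda_2$. Then $u^*(\lambda x)=u^*(\lambda_2x)$ and $v^*(\lambda y)=v^*(\lambda_1y)$ are independent. So (a) and (b) together are equivalent to the following statement:
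\begin{equation}\label{law}
\big(u(g\lambda x),v(g\lambda y)\big)\text{ and }\big(u^*(\lambda x),v^*(\lambda y)\big)\text{ have the same law for all }x,y.
\end{equation}
Since $I_{G,K}$ is invariant under $\Gamma$, averaging over $\Lambda$ shows that \eqref{law} implies equality.

\underline{Step 2}: Reduction to a chain of moves.
Suppose now that $u,v$ are finitely supported and $\D_K(u,v)=0$. Then \eqref{pol} vanishes at every step of Lemma \ref{lem:seq}, which leaves three possibilities for the current pair.
\begin{itemize}
\item Both $u_\sigma,v_\sigma$ are nonnegative, or both are nonpositive. The step fixes the pair or reflects it.
\item $v_\sigma\equiv0$ and $u_\sigma$ takes both signs. We call this a \emph{$u$-move}.
\item $u_\sigma\equiv0$ and $v_\sigma$ takes both signs. We call this a \emph{$v$-move}.
\end{itemize}
Delete the steps of the first kind. When such a step is a reflection, apply that reflection to all earlier pairs and half-spaces. We obtain $g\in\Gamma$ and a chain of moves
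\[
(u\circ g,v\circ g)=(U_0,V_0)\to\dots\to(U_l,V_l)=(u^*,v^*).
\]
Write $a^k=\beta(U_k)$, $b^k=\beta(V_k)$, $a=a^l$ and $b=b^l$, so that $a,b\in\overline\C$. Suppose that the move from $k-1$ to $k$ is a $v$-move, with mirror $M$ and reflection $\sigma$. By \eqref{bary},
\begin{equation}\label{move}
a^{k-1}=a^k\in M,\quad b^k\notin M,\quad b^{k-1}\text{ lies strictly between }b^k\text{ and }\sigma b^k.
\end{equation}
The symmetric statement holds for $u$-moves.

\underline{Step 3}: The two kinds of moves commute.
Let $P_k$ be the group generated by the reflections of the $v$-moves after time $k$, and let $Y_k$ be the span of their normals. Define $Q_k$ and $X_k$ in the same way from the $u$-moves. We prove by downward induction on $k$:
\begin{enumerate}[(1)]
\item $P_k$ fixes $a$, $Q_k$ fixes $b$, and $X_k\perp Y_k$. Hence the two groups are finite and commute.
\item $a^k$ is an interior point of $\conv(Q_ka)$ relative to $a+X_k$, and $b^k$ is an interior point of $\conv(P_kb)$ relative to $b+Y_k$.
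\end{enumerate}
This is trivial for $k=l$. Assume it for $k$. By symmetry we may suppose that the preceding move is the $v$-move in \eqref{move}.

Since $b^k\notin M$, there is $\lambda\in P_k$ with $\lambda b\notin M$. For any $\mu\in Q_k$, the set $\mu\lambda\overline\C$ contains $\mu\lambda b=\lambda b$ and $\mu\lambda a=\mu a$. No mirror meets its interior. Thus all of $Q_ka$ lies in the closed side of $M$ containing $\lambda b$. But $M$ contains the relative interior point $a^k$ of $\conv(Q_ka)$. Therefore $a+X_k\subset M$, which proves (1) for $k-1$.

By \eqref{move}, $b^{k-1}\in\conv(P_{k-1}b)\subset b+Y_{k-1}$. Suppose that a linear functional attains its maximum over $\conv(P_{k-1}b)$ at $b^{k-1}$. It then attains it at $b^k$ and at $\sigma b^k$, so it vanishes on the normal of $M$. By (2) it also vanishes on $Y_k$, hence on $Y_{k-1}$. This proves (2) for $k-1$.

Put $\Lambda_1=P_0$ and $\Lambda_2=Q_0$. The mirrors generating $\Lambda_1$ contain $a$, so $u^*$ is $\Lambda_1$-invariant. Likewise $v^*$ is $\Lambda_2$-invariant. A $v$-move preserves the law of $(U(\lambda x),V(\lambda y))$, because $U(\sigma\lambda x)=U(\lambda x)$ and the two values $V(\lambda y),V(\sigma\lambda y)$ are kept or exchanged. The same holds for $u$-moves, and \eqref{law} follows.

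\underline{Step 4}: Admissible functions.
By \eqref{levelzero}, $\D_K(u_m,v_m)=0$ for all $m$. Steps 2 and 3 give a triple $(g,\Lambda_1,\Lambda_2)$ for each $m$. In each triple, $\Lambda_1$ preserves $A_1^*$, $\Lambda_2$ preserves $B_1^*$, and $g^{-1}A_1\subset\Lambda A_1^*$. These sets are finite and nonempty, so only finitely many triples are possible. One of them occurs for infinitely many $m$, and it satisfies the required conditions for $u,v$.

Finally, if $u=v$, then (b) with $x=y$ makes $u\circ g$ constant on orbits, and (a) gives $u\circ g=u^*$. If neither rearrangement has a reflection symmetry, then $\Lambda$ is trivial. \qed

\subsection{Proof of (ii)}
Suppose that equality holds and that some $B=B_j$ is not Schwarz symmetric. Let $H$ be the first half-space that changes $B$ in a sequence given by Lemma \ref{lem:seq}. Choose $y\in H\setminus B$ with $\sigma y\in B$.

There is $x\in H$ with $K(x-y)>K(x-\sigma y)$. Otherwise, by reflection, $K(x-y)=K(x-\sigma y)$ for all $x\in\Z^d$, so $K$ has the period $\rho=y-\sigma y\ne0$. Moving along lines, we would get $K(0)\ge K(z)\ge K(\|z\|_1e_1)\ge K(k\rho)=K(0)$ for every $z$ and all large $k$, so $K$ would be constant.

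Since $u=u^*$ is injective, $u(x)>u(\sigma x)$. Some $A_i$ therefore contains $x$ but not $\sigma x$. All standard polarizations fix $A_i$, so \eqref{pol} gives $\D_K(A_i,B)>0$. This contradicts \eqref{levelzero}. \qed

\section{Geometry of Schwarz symmetric sets}

From now on $d\ge2$. For $x\in\R^d$ let $x\dn=(X^1,\dots,X^d)$ list the numbers $|x^i|$ in decreasing order. With $X^{d+1}=0$, put
\[
\|x\|_{(k)}=X^1+\dots+X^k,\qquad\xi_k(x)=X^k-X^{k+1},\qquad\eta(x)=\min_{1\le k\le d}\xi_k(x).
\]
Each $\|\cdot\|_{(k)}$ is a $W$-invariant norm, and $x\mapsto x\dn$ is $1$-Lipschitz. Also $\eta(x)\lesssim\operatorname{dist}(x,M)$ for every mirror $M$ through $0$.

\subsection{A substitute for the distance to the boundary}
Let $S$ be a Schwarz symmetric set with $|S|=r^d\ge1$. Define
\[
F(x)=\min_{y\in S}\ \max_{1\le k\le d}\frac{\|x\|_{(k)}-\|y\|_{(k)}}k .
\]
This function is $W$-invariant, and $|F(x)-F(x')|\le|x\dn-x'{}\dn|$.

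\begin{lemma}\label{lem:geom}
\begin{enumerate}[(i)]
\item $F\le0$ on $S$, and $F>-2d$ on $\Z^d\setminus S$.
\item $|y|\lesssim r$ for all $y\in S$.
\item If $1\le h\lesssim r$ and $t\ge1$, then
\[
|\{x\in\Z^d:|F(x)|\le h,\ \eta(x)\le t\}|\lesssim h\min\{t,r\}\,r^{d-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is clear. For the second, let $x\in\Z^d$ and $y\in S$ satisfy $\|x\|_{(k)}\le\|y\|_{(k)}-2dk$ for all $k$. We show that $x\in S$.

Write $x=wX$ with $X=x\dn$ and $w\in W$. Put $\varrho=(d,d-1,\dots,1)$ and $z=-w\varrho$. The cone $z+w\{x^1>\dots>x^d>0\}$ contains $\C$, and its walls are mirrors. Reflect $y$ repeatedly in a wall that separates it strictly from $\C$. The point stays in $S$, gets closer to $c_*$, and ends at $z+w(y-z)\dn$. Hence $Y=(y-z)\dn-\varrho$ belongs to $w^{-1}S$, and
\begin{equation}\label{major}
Y^1+\dots+Y^k\ge X^1+\dots+X^k\quad\text{for all }k.
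\end{equation}

The set $S$ is closed under moves along lines that strictly lower the norm, as we saw in Step 2 of Section 3. So is $w^{-1}S$. We now use the classical transfer argument for majorization \cite[Chapter II]{HLP}. If $Y^j<X^j$ for some $j$, take the least such $j$. By \eqref{major} there is $i<j$ with $Y^i>X^i$, and then $Y^i-Y^j\ge2$. The point $Y-e_i+e_j$ has smaller norm, lies in $w^{-1}S$, and still satisfies \eqref{major}. After finitely many such moves, $Y\ge X\ge0$ in every coordinate. Lowering the coordinates one by one gives $X\in w^{-1}S$.

(ii) If $y\in S$, then by (i) the set $S$ contains every lattice point $x$ with $\|x\|_1\le\|y\|_\infty-2d^2$. Hence $\|y\|_\infty\lesssim r$.

(iii) By (ii), $F(x)\le h$ implies $|x|\lesssim r$. The map $x\mapsto(\xi_1,\dots,\xi_d)$ is at most $|W|$-to-one. Raising one $\xi_j$ by $1$ raises every $\|x\|_{(k)}$ by at least $1$, hence raises $F$ by at least $1/d$. Choose $i$ with $\xi_i\le t$, and choose $j\ne i$. There are $\lesssim\min\{t,r\}r^{d-2}$ possibilities for the $\xi_k$ with $k\ne j$. For each of them, at most $2dh+1$ values of $\xi_j$ give $|F|\le h$.
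\end{proof}

\subsection{The motion of holes}\label{ss:holes}
Let $|A|=r^d\ge1$, and let $F$ be the function associated with $S=A^*$. Suppose that a sequence of polarizations takes $A$ to $T=gA^*$, where $g\in\Gamma$. Suppose that it consists of $J\lesssim1$ consecutive blocks, the $j$-th being directed towards a point $p_j$. Let $z\in\Z^d$ and $L\ge1$ satisfy $|p_j-z|\le L$ for all $j$, and $|g(0)-z|\le L$.

A polarization of a set consists of \emph{swaps}: a hole at $x'\in H$ is exchanged with a point of the set at $\sigma x'$. In the $j$-th block, the \emph{cost} of this swap is
\[
|\sigma x'-p_j|^2-|x'-p_j|^2=4t(p_j)t(x')\ge0 .
\]
Let $\Theta$ be the total cost of all swaps. For $x\in T\setminus A$, follow the hole that starts at $x$, and let $\varepsilon(x)$ be the total cost of its swaps. Each swap involves exactly one hole, so $\sum_x\varepsilon(x)\le\Theta$.

\begin{lemma}\label{lem:holes}
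If $L\lesssim r$, $0<\varepsilon\le r^2$ and $t>0$, the number of $x\in T\setminus A$ with $\varepsilon(x)\le\varepsilon$ and $\eta(x-z)\le t$ is
\begin{equation}\label{count}
\lesssim r^{d-2}\big(L^2+L\min\{t,r\}+\varepsilon\log(2+r^2/\varepsilon)\big).
\end{equation}
For all $L\ge1$ and $\varepsilon>0$,
\begin{equation}\label{coarse}
|A\sd(A^*+z)|\lesssim\frac\Theta\varepsilon+r^{d-2}\varepsilon\log(2+r^2/\varepsilon)+Lr^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a swap in a block directed towards $p$. The vector $x'-p$ lies on the segment between $\sigma x'-p$ and its image under the linear part of $\sigma$. Hence $\|x'-p\|_{(k)}\le\|\sigma x'-p\|_{(k)}$ for all $k$.

Let $x'$ be a position of the hole during this block and $x''$ a later one. Put $X=(x'-p)\dn$, $Y=(x''-p)\dn$ and $c_k=\|Y\|_{(k)}-\|X\|_{(k)}\ge0$. Summation by parts gives
\[
\varepsilon(x)\ge|Y|^2-|X|^2=|Y-X|^2+2\sum_kc_k\xi_k(X).
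\]
Since $Y^k-X^k=c_k-c_{k-1}$, with $c_0=0$, we obtain
\begin{equation}\label{travel}
|Y-X|\lesssim\min\big\{\sqrt{\varepsilon(x)},\ \varepsilon(x)/\eta(X)\big\}.
\end{equation}

Let $\varepsilon(x)\le\varepsilon$, let $x_0=x$, and let $x_j$ be the position of the hole after block $j$. By \eqref{travel}, $|(x_j-z)\dn-(x-z)\dn|\lesssim L+\sqrt\varepsilon$ for all $j$. Put $t_0=C(L+\sqrt\varepsilon)$ with $C$ large. If $\eta(x-z)>t_0$, it follows that $\eta(x_{j-1}-p_j)\ge\eta(x-z)/2$ for all $j$. In that case \eqref{travel} gives the better bound $|(x_J-z)\dn-(x-z)\dn|\lesssim L+\varepsilon/\eta(x-z)$.

Now $x\in T$ and $x_J\notin T$, and $F(g^{-1}y)=F(y-g(0))$ for all $y$. By Lemma \ref{lem:geom}(i), $F(x-z)\le L$ and $F(x_J-z)>-2d-L$. Therefore
\[
|F(x-z)|\lesssim
\begin{cases}
L+\sqrt\varepsilon&\text{if }\eta(x-z)\le t_0,\\
L+\varepsilon/\eta(x-z)&\text{if }\eta(x-z)>t_0.
\end{cases}
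\]
By Lemma \ref{lem:geom}(iii), the first case contributes $\lesssim(L^2+\varepsilon)r^{d-2}$ points. The range $2^it_0<\eta\le2^{i+1}t_0$ contributes $\lesssim(2^it_0L+\varepsilon)r^{d-2}$ points. Only indices $i\ge0$ with $2^it_0\lesssim\min\{t,r\}$ occur, and there are $\lesssim\log(2+r^2/\varepsilon)$ of them. This proves \eqref{count}.

Estimate \eqref{coarse} is trivial if $L>r$ or $\varepsilon>r^2$. Otherwise, at most $\Theta/\varepsilon$ holes have $\varepsilon(x)>\varepsilon$, so \eqref{count} bounds $|A\sd T|=2|T\setminus A|$ as required. Every $x\in T\sd(A^*+z)$ satisfies $|F(x-z)|\le L+2d$, and there are $\lesssim Lr^{d-1}$ such points.
\end{proof}

\section{Stability of the discrete Riesz inequality}

We write $q(u,v)=\Q(u,v)-\Q(u^*,v^*)\ge0$ for the normalized deficit of the kernel $-|z|^2$.

\subsection{Reduction to the quadratic kernel}
The following lemma adapts an argument of \cite{YY}.

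\begin{lemma}\label{lem:reduce}
Let $K,u,v$ be as in Theorem \ref{thm:two}, and put $\delta=\D_K(u,v)/(\kappa\|u\|_1\|v\|_1)$. There is $c=c(d)>0$ with the following property. If $\delta\le cN^{2/d}$, there is a ball $B$ such that $u'=u\one_B$ and $v'=v\one_B$ satisfy
\[
N^{2/d}(a+b)+q(u',v')\lesssim\delta,
\]
where $a=1-\|u'\|_1/\|u\|_1$ and $b=1-\|v'\|_1/\|v\|_1$. Moreover $a,b\le1/2$.
\end{lemma}

\begin{proof}
Put $R=C_0N^{1/d}/2$ and $K_0(z)=(1-|z|^2/R^2)_+$. Then $K-\kappa R^2K_0$ is decreasing along lines. Indeed, only pairs with $|z|<R$ and $|z'|>2R$ are not immediate, and for these we insert a point of the line with norm in $[R,2R]$. By Lemma \ref{lem:pol},
\[
\D_{K_0}(u,v)\le\|u\|_1\|v\|_1\,\delta/R^2 .
\]

Let $\zeta=10^{-5}$. By Lemma \ref{lem:geom}(ii), we can fix $C_0$ so that $K_0(x-y)\ge1-\zeta$ on $\supp u^*\times\supp v^*$. Choose $c$ so that $\delta/R^2\le\zeta$. Let $x,y$ be independent random points with laws $u/\|u\|_1$ and $v/\|v\|_1$. The mean of $1-K_0(x-y)$ is at most $2\zeta$, so $\mathbb P(|x-y|>R/10)\le200\zeta$. Hence there is a point $x_0$ with
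\[
\mathbb P(|y-x_0|>R/10)\le200\zeta,\quad\text{and then}\quad\mathbb P(|x-x_0|>R/5)\le400\zeta .
\]

Let $B$ be the ball of radius $R/2$ about $x_0$, so that $a,b\le400\zeta$. If one of $x,y$ is fixed outside $B$, the mean of $K_0(x-y)$ over the other is at most $1-0.09(1-400\zeta)\le0.92$. Using also $u'^*\le u^*$ and $v'^*\le v^*$, we get
\begin{align*}
I_{K_0}(u,v)-I_{K_0}(u',v')&\le0.92(a+b)\|u\|_1\|v\|_1,\\
I_{K_0}(u^*,v^*)-I_{K_0}(u'^*,v'^*)&\ge(1-\zeta)(a+b-ab)\|u\|_1\|v\|_1\\
&\ge0.99(a+b)\|u\|_1\|v\|_1 .
\end{align*}
Thus $\D_{K_0}(u,v)\ge\D_{K_0}(u',v')+0.07(a+b)\|u\|_1\|v\|_1$. All distances occurring in $\D_{K_0}(u',v')$ are at most $R$, so this deficit equals $\|u'\|_1\|v'\|_1q(u',v')/R^2$.
\end{proof}

\subsection{Choice of the centers}
Let $u,v\ge0$ be nonzero and finitely supported, and write $q=q(u,v)$. Since $\beta(u^*),\beta(v^*)\in\overline\C$,
\begin{equation}\label{budget}
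(\Var u-\Var u^*)+(\Var v-\Var v^*)+|\beta(u)-\beta(v)|^2\le q+d/4,
\end{equation}
and all three terms on the left are nonnegative. Fix $z\in\Z^d$ at distance $\lesssim1+\sqrt q$ from both $\beta(u)$ and $\beta(v)$. Put $m_0=\lceil8\sqrt d\,\rceil$ and $\tau=(8m_0^d)^{-2}$.

\begin{lemma}\label{lem:blocks}
The polarizations of Lemma \ref{lem:seq} can be divided into $J\lesssim1$ blocks and redirected towards points $p_1,\dots,p_J$, as in \S\ref{ss:redirect}, so that:
\begin{enumerate}[(i)]
\item $g(0)$ and all $p_j$ are at distance $\lesssim1+\sqrt q$ from $z$;
\item the decreases of $M_{p_j}(u)$ during the respective blocks add up to $\lesssim q$.
\end{enumerate}
If $u=v$ and $q\le\tau$, one block suffices, and every mirror not containing its center is at distance $\gtrsim1$ from that center.
\end{lemma}

\begin{proof}
If $q\ge1$, use one block with $p=\beta(u)$. Let $\tilde u$ be the final function. Then
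\[
0\le M_p(u)-M_p(\tilde u)=\Var u-\Var u^*-|\beta(\tilde u)-p|^2,
\]
and both claims follow from \eqref{budget}.

Let $q<1$, and let $v_k$ be the second function just before step $k$. A block starting at step $k_0$ consists of all steps $k\ge k_0$ with $\Var v_{k_0}-\Var v_k\le\tau$. Every block but the last lowers the variance by more than $\tau$. So $J\lesssim1$ by \eqref{budget}. If $u=v$, the total decrease of the variance is $q/2$, so $J=1$ when $q\le\tau$.

We choose the centers successively. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le m\le m_0^d$ and $p\in m^{-1}\Z^d$ with $\|\beta(v_{k_0})-p\|_\infty\le1/(mm_0)$. Then $|\beta(v_{k_0})-p|\le1/(8m)$. Any mirror not containing $p$ is at distance at least $1/(2m)$ from $p$. Direct the block towards $p$. Since $M_p$ does not increase,
\begin{equation}\label{drift}
|\beta(v_k)-p|^2\le\Var v_{k_0}-\Var v_k+(8m)^{-2}.
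\end{equation}
Before each step of the block, the right side is less than $(4m)^{-2}$. If the mirror of that step does not contain $p$, then \eqref{bary} gives $\pi(v_k)\ge t(\beta(v_k))\ge t(p)/2$. By \eqref{mom} and \eqref{quad}, the decrease of $M_p(u)$ in this step is at most twice the decrease of $\Q$. If the mirror contains $p$, then $M_p(u)$ does not change. This proves (ii).

At the end of a block, the right side of \eqref{drift} is $\lesssim1$ by \eqref{budget}. So consecutive centers are at distance $\lesssim1$, and so are $p_J$ and $g(0)$. This proves (i).
\end{proof}

\subsection{Two functions}

\begin{prop}\label{prop:quad}
If in addition $u,v\le1$, then for $f=u$ and $f=v$,
\[
\|f-f^*(\cdot-z)\|_1/\|f\|_1\lesssim\psi(q/r_f^2)+1/r_f .
\]
\end{prop}

\begin{proof}
By symmetry take $f=u$. Write $r=r_u$ and $D=q/r^2$. The left side is at most $2$, so we may assume $D\le1$. Use the sequence of Lemma \ref{lem:blocks}. It acts on each level set $A_s=\{u\ge s\}$, $0<s\le1$, as in \S\ref{ss:holes}, with $L\asymp1+\sqrt q$. The costs satisfy $\int_0^1\Theta_s\,ds\lesssim r^dq$.

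Put $r_s=|A_s|^{1/d}$. By Jensen's inequality, $\int_0^1r_s^j\,ds\le r^j$ for $0\le j\le d$. For $\varepsilon=\theta r^2$ we have $\log(2+r_s^2/\varepsilon)\le\log(2+1/\theta)+r_s^2/r^2$. Integrating \eqref{coarse} over $s$ gives
\[
\frac{\|u-u^*(\cdot-z)\|_1}{r^d}\lesssim\frac D\theta+\theta\log(2+1/\theta)+\sqrt D+\frac1r .
\]
Choose $\theta=\sqrt{D/\log(2+1/D)}$, or let $\theta\to0$ if $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We have $r_f^d\le N$. The claim is therefore trivial if $\delta>cN^{2/d}$ in Lemma \ref{lem:reduce}. Otherwise apply Proposition \ref{prop:quad} to $u',v'$. Since $u'^*\le u^*$,
\[
\|u-u^*(\cdot-z)\|_1\le2a\|u\|_1+\|u'-u'^*(\cdot-z)\|_1 .
\]
Here $a\lesssim\min\{1,\delta/r_u^2\}\lesssim\psi(\delta/r_u^2)$, $r_{u'}\asymp r_u$ and $q(u',v')\lesssim\delta$. The same argument applies to $v$.
\end{proof}

\begin{remark}
If $G(s,t)-\gamma st$ is supermodular for some $\gamma>0$, then \eqref{layers} shows that the deficit of $I_{G,K}$, when the sums are finite, is at least $\gamma\D_K$. So Theorem \ref{thm:two} also applies to such $G$.
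\end{remark}

\subsection{Sets}

\begin{prop}\label{prop:fine}
Let $|A|=n=r^d$, $q=q(A,A)$ and $D=q/r^2$. Then
\begin{equation}\label{fine}
\alpha(A)\lesssim\psi(D)+\min\{rD^{1/2},\ r^{-1/2}D^{1/4}\}.
\end{equation}
\end{prop}

\begin{proof}
If $q>\tau$, then $1/r\lesssim\sqrt D$, and Proposition \ref{prop:quad} gives the result. Let $q\le\tau$. Lemma \ref{lem:blocks} provides a single block, directed towards a point $p$, that takes $A$ to $T=gA^*$. In the notation of \S\ref{ss:holes}, $L\asymp1$ and $\Theta\lesssim nq$.

Let $\Gamma_p$ be the group generated by the reflections in mirrors through $p$. Its order is at most $|W|$. Call a step \emph{free} if its mirror contains $p$, and call the swaps of the other steps \emph{paid}. In a paid swap, $t(p)\gtrsim1$ and $t(x')\ge1/2$, so its cost is $\gtrsim1+t(p)+t(x')$. Both $x'$ and $\sigma x'$ are within $t(p)+t(x')$ of the hyperplane through $p$ parallel to the mirror. Hence
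\begin{equation}\label{paid}
\text{a paid swap involving the site $x$ costs}\ \gtrsim1+\eta(x-p).
\end{equation}

Define the boundary layer
\[
Z=\{x\in\Z^d:|F(x-p)|\le2d+|p-g(0)|\}.
\]
It is $\Gamma_p$-invariant. By Lemma \ref{lem:geom}(i), $T\setminus Z=\{x\notin Z:F(x-p)<0\}$ is also $\Gamma_p$-invariant. For $E\subset Z$ and $V\ge0$ we claim that
\begin{equation}\label{layer}
\sum_{x\in E}\big(1+\eta(x-p)\big)\lesssim V\quad\Longrightarrow\quad|E|\lesssim\min\{V,\ (Vr^{d-2})^{1/2}\}.
\end{equation}
The bound by $V$ is clear, and it is the smaller one if $V\le r^{d-2}$. Otherwise, since $|p-z|\lesssim1$, Lemma \ref{lem:geom}(iii) gives $|E|\lesssim tr^{d-2}+V/t$ for all $t\ge1$. Take $t=(V/r^{d-2})^{1/2}$.

\underline{Step 1}: Orbits affected by paid swaps.
Let $Z'$ be the union of the $\Gamma_p$-orbits in $Z$ that contain a site of some paid swap. The function $\eta(\cdot-p)$ is constant on orbits, and each swap meets at most two orbits. By \eqref{paid} and \eqref{layer},
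\[
|Z'|\lesssim(\Theta r^{d-2})^{1/2}\lesssim n\sqrt D .
\]

\underline{Step 2}: Outside the layer.
Let $x\in T\setminus(A\cup Z)$. Its orbit lies in $T$, while the hole starting at $x$ ends outside $T$. So this hole takes part in a paid swap. By \eqref{paid} and \eqref{travel}, $\varepsilon(x)\gtrsim1$ and $\eta(x-z)\lesssim\varepsilon(x)$.

Let $0<\varepsilon\le r^2$. There is no such $x$ with $\varepsilon(x)\le\varepsilon$ unless $\varepsilon\gtrsim1$. In that case we use \eqref{count} with $t\asymp\varepsilon$. In either case,
\[
|T\setminus(A\cup Z)|\lesssim\Theta/\varepsilon+r^{d-2}\varepsilon\log(2+r^2/\varepsilon).
\]
With $\varepsilon$ chosen as in Proposition \ref{prop:quad}, this is $\lesssim n\psi(D)$. Free steps preserve the number of points in each orbit, and $|A|=|T|$. Therefore
\[
|A\setminus(T\cup Z)|-|T\setminus(A\cup Z)|=|T\cap Z|-|A\cap Z|\le|Z'| .
\]
Thus $|(A\sd T)\setminus Z|\lesssim n\psi(D)$.

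\underline{Step 3}: Only boundedly many steps change the set on $Y=Z\setminus Z'$.
Represent each orbit in $Y$ by a point $x$ in the closed chamber of $\Gamma_p$ that contains $p'$. For the current set $B$, the \emph{pattern} of the orbit is the function $\phi(\lambda)=\one_B(\lambda x)$ on $\Gamma_p$. Only free steps can change it. A free step replaces $\phi(\lambda)$ by the maximum of $\phi(\lambda)$ and $\phi(\sigma\lambda)$ if $\lambda p'\in H$, and by their minimum otherwise.

This rule does not depend on $x$. So orbits with the same initial pattern have the same pattern at all times. Each change strictly lowers $\sum_\lambda\phi(\lambda)|\lambda p'-p'|^2$, so a pattern never recurs. There are at most $2^{|W|}$ patterns, and hence at most $4^{|W|}$ steps change the set on $Y$.

\underline{Step 4}: Each of these steps is nearly a symmetry.
Consider a free step $B\mapsto B^H$. By \eqref{quad}, $8\pi(B)\nu(B)\le q$, so $\min\{\pi(B),\nu(B)\}\le\sqrt q$. Moreover
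\[
\sum_{x\in B^H\sd B}|t(x)|=2n\,\nu(B),\qquad\sum_{x\in B^H\sd\sigma B}|t(x)|=2n\,\pi(B).
\]
The points in these sums are off the mirror, so they satisfy $|t(x)|\gtrsim1+\eta(x-p)$. Apply \eqref{layer} with $V=n\sqrt q$. On $Y$, the set $B^H$ differs from one of $B$ and $\sigma B$ in
\[
\lesssim\min\{n\sqrt q,\ (n\sqrt q\,r^{d-2})^{1/2}\}=n\min\{rD^{1/2},\ r^{-1/2}D^{1/4}\}
\]
points. Since $Y$ is $\Gamma_p$-invariant, Step 3 and the triangle inequality give $\lambda\in\Gamma_p$ for which $|(A\sd\lambda T)\cap Y|$ obeys the same bound. Finally $\lambda T\setminus Z=T\setminus Z$, so Steps 1 and 2 control the rest of $A\sd\lambda T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Put $D=\D_K(A,A)/(\kappa n^2r^2)$ and $\alpha=\alpha(A)$. We may assume that $\alpha>0$ and that $D$ is small. Lemma \ref{lem:reduce} gives $A'\subset A$ with $|A\setminus A'|\lesssim nD$, $|A'|\ge n/2$ and $q(A',A')\lesssim r^2D$. Since $A'^*\subset A^*$, we have $n\alpha\le2|A\setminus A'|+n\alpha(A')$. So \eqref{fine} holds for the present $D$.

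If the first term in \eqref{fine} is the larger one, then $D\gtrsim\alpha^2/\log(4/\alpha)$. Otherwise $D\gtrsim\alpha^2/r^2$ and $D\gtrsim\alpha^4r^2$. In both cases $D\gtrsim\omega_r(\alpha)$. Finally $\omega_r(\alpha)\ge\alpha^3/4$, because $\log(4/\alpha)\le4/\alpha$ and $\alpha^2r^2+r^{-2}\ge2\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}

If $a\le1/(s\sqrt{\log s})$ and $r\asymp s$, then $\omega_r(a)\asymp a^2(a^2r^2+r^{-2})$. For larger $a$ we have $\omega_r(a)\asymp a^2/\log(4/a)$. We give one family of sets for each range.

\subsection{Small asymmetry}\label{ss:small}
Let $\mu$ be an integer with $1\le\mu\le cs^{d-1}$, where $c=c(d)$ is small. Put $f(x)=\sum_k\|x\|_{(k)}$. This is a $W$-invariant norm. It strictly decreases under a move along a line that strictly lowers $|x|$. Indeed, no $\|x\|_{(k)}$ increases under such a move, and they cannot all stay the same.

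For an integer $1\le t\le s$, consider the $s^{d-1}t$ lattice points $x=x\dn$ with $s<\xi_1,\dots,\xi_{d-1}\le2s$ and $1\le\xi_d\le t$. On these points $f$ takes $\lesssim s$ values, all of order $s$. For a suitable $t\asymp1+\mu/s^{d-2}$, some level $\{f=\ell\}$ therefore contains two disjoint sets $X_1,X_2$ of $\mu$ such points each. These points have trivial stabilizers in $W$ and lie in distinct orbits.

Let $U=\{x\in\Z^d:f(x)<\ell\}$, and let $\sigma$ be the reflection in $\{x^d=0\}$. Define
\[
A=U\cup X_1\cup\bigcup_{y\in X_2}\big(Wy\setminus\{-\sigma y\}\big),\qquad
S=U\cup X_1\cup\bigcup_{y\in X_2}\big(Wy\setminus\{-y\}\big).
\]
Then $n\asymp s^d$. A standard polarization whose mirror misses $0$ fixes every set between $U$ and $\{f\le\ell\}$. The other standard polarizations preserve the number of points in each $W$-orbit. In a Schwarz symmetric set, a single point of an orbit $Wx$ must be $x\dn$, and a single hole must be $-x\dn$. Hence $A^*=S$.

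Next we show that $\alpha(A)\asymp\mu/s^d$. We have $|A\sd S|=2\mu$. If $g\in W$ is not the identity, then $A$ and $gS$ differ on the orbit of each point of $X_1$. If $g(0)=z\ne0$, then $gU=U+z$. Choose $i$ with $z^i\ne0$. The $\gtrsim s^{d-1}$ points of $U\cap\{x^i=0\}$ lie in distinct cosets of $\Z z$, and each of these cosets meets $(U+z)\setminus U$. Since $|A\setminus U|=|S\setminus U|\lesssim\mu$, we get $|A\sd gS|\ge\mu$ if $c$ is small.

Finally, $S=A^H$ for $H=\{x^d>0\}$. By \eqref{pol},
\begin{equation}\label{exdef}
\D_K(A,A)=2\sum_{x\in X_1,\ y\in X_2}\big[K(x+\sigma y)-K(x+y)\big].
\end{equation}
Here $|x+\sigma y|\asymp s$ and $0\le|x+y|^2-|x+\sigma y|^2\le4t^2$. The deficit is thus $\lesssim\mu^2t^2r^{-2}$ for the Gaussian kernel, and at most $C(d,\gamma)\mu^2t^2r^{-\gamma-2}$ for the Riesz kernel. Taking $\mu=\lceil as^d\rceil$ gives $\mu^2t^2r^{-2}\lesssim n^2a^2(r^{-2}+a^2r^2)$, as required.

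\subsection{Large asymmetry}\label{ss:large}
Let $S=\{x\in\Z^d:\|x\|_1\le s\}$, which is Schwarz symmetric. Let $\sqrt s\le\varepsilon\le s^2/16$, and let $\mathcal J$ be the set of integers $j$ with $\sqrt\varepsilon\le j\le\min\{\varepsilon,s/2\}$. With $\theta=\varepsilon/s^2$ we have $\sum_{j\in\mathcal J}1/j\asymp\log(1/\theta)$.

For each $j\in\mathcal J$ there are $\asymp s^{d-2}$ points $x'\in\Z^{d-1}$ with $\|x'\|_1=s-j$. The section of $S$ over such a point, in direction $e_1$, is $\{-j,\dots,j\}$. Shift it by $\pm\lfloor\varepsilon/j\rfloor e_1$, with opposite signs for $x'$ and $-x'$. The resulting set $A$ satisfies $A=-A$ and $R_{e_1}A=S$, so $A^*=S$. Since $1\le\varepsilon/j\le j$ and $\beta(A)=\beta(S)=0$,
\begin{gather*}
\frac{|A\sd S|}n\asymp\frac1{s^2}\sum_{j\in\mathcal J}\frac\varepsilon j\asymp\theta\log\frac1\theta,\\
\frac{q(A,A)}{r^2}\lesssim\frac1{s^4}\sum_{j\in\mathcal J}(2j+1)\frac{\varepsilon^2}{j^2}\asymp\theta^2\log\frac1\theta .
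\end{gather*}

Every $gS$ is a translate $S+z$. For $z\ne0$, the set $S$ meets each coset of $\Z z$ in consecutive points, so $|S\sd(S+z)|\le|(S-z)\sd(S+z)|$. By central symmetry, the right side is at most $2|A\sd(S+z)|$. Hence $|A\sd S|\le3|A\sd(S+z)|$, and $\alpha(A)\asymp\theta\log(1/\theta)$. As $\varepsilon$ varies, this covers every $a\in[1/(s\sqrt{\log s}),1]$ up to constants.

For the Gaussian kernel, $-|z|^2/r^2-K(z)$ is decreasing along lines. By Lemma \ref{lem:pol},
\[
\D_K(A,A)\le n^2q(A,A)/r^2\lesssim n^2a^2/\log(4/a).
\]
This proves the theorem. \qed

\begin{remark}\label{rem:examples}
These examples also justify three claims made in the introduction.
\begin{enumerate}[(i)]
\item In \S\ref{ss:small} take $\mu\asymp s^{d-1}$, $u=\one_U$ and $v=\one_A$. Then $u=u^*=u\circ\sigma$ and $v^*=v^H$. So $\D_K(u,v)=0$ for every $K$ decreasing along lines, although $\alpha(A)\asymp1/r$. The groups in Theorem \ref{thm:equal}(i) and the term $1/r_f$ in Theorem \ref{thm:two} are therefore needed.
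\item The sets of \S\ref{ss:large}, with $u=v=\one_A$ and $a\ge1/s$, attain the bound of Theorem \ref{thm:two} up to constants. So $\psi$ cannot be improved.
\item In \S\ref{ss:small} let $\sigma$ be the exchange of $x^1$ and $x^2$, and let $H=\{x^1>x^2\}$. We still have $A^*=S$, $\alpha(A)>0$ and \eqref{exdef}. But now $\|x+\sigma y\|_1=\|x+y\|_1$, so $\D_K(A,A)=0$ for every kernel $h(\|z\|_1)$.
\end{enumerate}
\end{remark}

\section{Applications: the fractional Laplacian on lattice graphs}

The heat kernel of $\Z^d$ is $p_t(z)=e^{-2dt}\prod_iI_{z^i}(2t)$, where $I_k=I_{-k}$ is the modified Bessel function. By \cite{TN}, $I_k(x)^2>I_{k-1}(x)I_{k+1}(x)$ for all integers $k\ge0$ and all $x>0$. On each line, $\log p_t$ is therefore strictly concave and symmetric. So $p_t$ is strictly decreasing along lines.

The same then holds for the Green function $\int_0^\infty p_t\,dt$ when $d\ge3$. It also holds for the kernel of $(-\Delta)^s$, $0<s<1$, which is a constant multiple of
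\[
K_s(z)=\int_0^\infty p_t(z)\,t^{-1-s}\,dt\qquad(z\ne0),
\]
once $K_s(0)$ is given a sufficiently large finite value. This kernel is summable. We obtain a lattice version of the strict inequality of Frank and Seiringer \cite{FS}.

\begin{corollary}[Fractional P\'olya-Szeg\H{o} inequality]
Let $1<p<\infty$ and $0<s<1$, and let $u\in l^p(\Z^d)$ be nonnegative. Then
\[
\sum_{x\ne y}|u^*(x)-u^*(y)|^pK_s(x-y)\le\sum_{x\ne y}|u(x)-u(y)|^pK_s(x-y).
\]
Equality holds if and only if $u\circ g=u^*$ for some $g\in\Gamma$.
\end{corollary}

\begin{proof}
The function $G(a,b)=a^p+b^p-|a-b|^p$ is nonnegative and strictly supermodular. The right side equals $2\|K_s\|_1\|u\|_p^p-I_{G,K_s}(u,u)$, and similarly for $u^*$. Apply Theorems \ref{thm:kernel} and \ref{thm:equal}(i).
\end{proof}

\end{document}
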